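\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\til}{\widetilde}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Cubulating drilled bundles by orbifold filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be obtained by drilling curves from the fibers of a surface bundle over a graph with hyperbolic fundamental group. Mj and Nag proved that $\pi_1(F)$ is virtually special cubulable whenever the undrilled constituents of $F$ are. We give a short proof that does not pass through relative hyperbolicity. Filling the curves back in with cone angle $\pi$ produces a cubulated hyperbolic group, and its cubulation can be pulled back to $\pi_1(F)$ along a Bass--Serre tree.
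\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manning, Mj and Sageev \cite{MMS} studied the following problem, and solved it under additional hypotheses on the monodromy.

\begin{qn}\label{qn}
Suppose that a surface bundle over a finite graph has hyperbolic fundamental group. Is this group virtually special cubulable?
\end{qn}

Here a group is \emph{virtually special cubulable} if it acts properly and cocompactly on a CAT(0) cube complex, and a subgroup of finite index acts freely with special quotient \cite{HW}. Mj and Nag \cite{MN} showed that the problem becomes more tractable once some curves are removed from the fibers. The purpose of this paper is to give a short proof of their theorem. We first recall the objects involved.

\begin{defn}\label{def-drilled}
Let $E\to\GG$ be a bundle over a finite connected graph, whose fiber $S$ is a closed orientable surface of genus at least two. Let $\sigma_1,\dots,\sigma_k$ be disjoint essential simple closed curves, each lying in the fiber over an interior point of an edge. These points, fibers and curves are called \emph{drilled}. Remove a thin open tubular neighborhood of each $\sigma_i$ to obtain a space $F$ with boundary tori $T_1,\dots,T_k$. We call $F$ a \emph{drilled bundle} if it has no essential annuli, that is, if every $\pi_1$-injective map of an annulus to $F$ with boundary in $\bigcup T_i$ is homotopic, rel boundary, into $\bigcup T_i$.

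An \emph{undrilled constituent} of $F$ is the restriction of $E$ to a maximal connected subgraph of $\GG$ containing no drilled point.
\end{defn}

The main theorem of \cite{MN} reads as follows (see Section~\ref{sec-proof} for the proof).

\begin{theorem}\label{thm-main}
Let $F$ be a drilled bundle obtained from $E$, where $\Gamma=\pi_1(E)$ is hyperbolic. If the fundamental group of each undrilled constituent is virtually special cubulable, then so is $G=\pi_1(F)$.
\end{theorem}

The proof in \cite{MN} first shows that $G$ is relatively hyperbolic and that the pieces of the drilled fibers are relatively quasiconvex. This takes some thirty-five pages. It involves hyperbolic structures on drilled $3$-manifolds, a flaring condition in a partially electrified metric, and the construction of a path family satisfying a criterion of Sisto. Wise's relatively hyperbolic hierarchy theorem \cite[Theorem 15.1]{Wise} is then applied, which requires attention to accidental parabolics.

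We bypass all of these steps by working in a hyperbolic quotient of $G$.
\begin{enumerate}
\item The group $G$ acts on the tree $\TT$ dual to the drilled fibers. The meridians of the drilled curves translate along axes in $\TT$. The axes through a vertex form a forest, and a segment with nontrivial stabilizer lies mostly on one axis (Section~\ref{sec-tree}).
\item Let $\Lambda$ be the quotient of $G$ by the squares of the meridians. Each axis closes up to a $4$-cycle, and filling these cycles gives a CAT(0) square complex on which $\Lambda$ acts acylindrically. By theorems of Martin and of Groves--Manning, $\Lambda$ is hyperbolic and cubulated (Section~\ref{sec-fill}).
\item The vertex and edge groups of $\TT$ embed in $\Lambda$ as quasiconvex subgroups. Their convex cores, strung along $\TT$, form a virtually special cubulation of $G$ (Section~\ref{sec-cub}).
\end{enumerate}
Killing the meridians themselves would turn the squares into bigons and bring us back to $\Gamma$ and Question~\ref{qn}. It is the exponent two that creates nonpositive curvature.

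Although relative hyperbolicity is no longer needed, step (1) also reduces it to a general combination theorem, found in a preprint of Tomar \cite{Tom}. We record this in Section~\ref{sec-rh}, on which Theorem~\ref{thm-main} does not depend.

\begin{theorem}[\cite{MN}]\label{thm-rh}
If $\Gamma$ is hyperbolic, then $G$ is hyperbolic relative to the subgroups $\pi_1(T_i)$.
\end{theorem}

No result of \cite{MN} is used below, but the splitting of $G$ and the idea of applying the theorem of Dowdall--Kent--Leininger to its edge groups come from there. The passage to an orbifold is in the spirit of Thurston's orbifold trick (see \cite{Kap}). Attaching polygons to a quotient of a Bass--Serre tree is the basic construction of small cancellation over graphs of groups \cite{MarSC,MO}. Lafont and Ruffoni \cite{LR} also apply the Groves--Manning theorem to a cube complex dual to a stratification. Step (3) is a variant of the familiar gluing of convex cores; see \cite{HuW,Li} for related results on specialness of graphs of cube complexes.

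\section{Drilled bundles and their Bass--Serre trees}\label{sec-tree}

From now on $\Gamma=\pi_1(E)$ is hyperbolic, $H=\pi_1(S)$ and $G=\pi_1(F)$. Being an extension of $H$ by a free group, $\Gamma$ is torsion-free.

\subsection{Hyperbolic bundles}
We need three facts about $\Gamma$.

\begin{theorem}\label{thm-facts}\leavevmode
\begin{enumerate}
\item \cite{FM,KL,Ham} The restriction of $E$ to a connected subgraph of $\GG$ has hyperbolic fundamental group.
\item \cite[Theorem 1.3]{DKL} Finitely generated subgroups of infinite index in $H$ are quasiconvex in $\Gamma$.
\item \cite{GMRS} If $Q$ is a quasiconvex subgroup of $\Gamma$, there is a uniform bound on the number of points of $\Gamma/Q$ fixed by an element of infinite order.
\end{enumerate}
\end{theorem}

For (1), the cited papers show that $\Gamma$ is hyperbolic exactly when an orbit map from $\pi_1(\GG)$ to the curve complex of $S$ is a quasi-isometric embedding, and this property passes to free factors. Orientation-reversing monodromy is harmless in (1) and (2), since one may pass to a subgroup of index two.

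\subsection{A graph of groups structure on $G$}
A \emph{page} is a component of the intersection of $F$ with a drilled fiber. A \emph{chamber} is a component of the complement of the pages in $F$. We use the same words for their elevations to covers.

Each page is a proper essential subsurface of a fiber. Each chamber is homotopy equivalent to an undrilled constituent or, if it lies between consecutive drilled points of an edge, to $S$. In particular, pages and chambers are $\pi_1$-injective in $E$. Hence $G$ splits as a finite graph of groups. The Bass--Serre tree $\TT$ has a vertex for each chamber of the universal cover $\til F$, and an edge for each page. We write $G_v$ and $G_e$ for stabilizers.

The inclusion $F\subset E$ induces a surjection $\pi\colon G\to\Gamma$ that is injective on every $G_v$. So $G$ is torsion-free, and $M=\ker\pi$ acts freely on $\TT$.

\begin{lemma}\label{lem-local}
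Each $G_v$ is hyperbolic. Each $G_e$ is free of finite rank and is quasiconvex in the adjacent vertex groups, and $\pi(G_e)$ is quasiconvex in $\Gamma$.
\end{lemma}

\begin{proof}
Apply parts (1) and (2) of Theorem~\ref{thm-facts}. A subgroup that is undistorted in $\Gamma$ is also undistorted in any finitely generated subgroup containing it.
\end{proof}

The space $\til F/M$ is the preimage of $F$ in the universal cover $\til E=\til S\times\til\GG$. So the vertices and edges of the graph $\TT/M$ are the chambers and pages of $\til E$. Call the elevations of drilled fibers to $\til E$ \emph{planes}, and those of drilled curves \emph{lines}. Two trees are visible in $\til E$.
\begin{enumerate}
\item The planes are the edges of a dual tree $\overline\TT$. Sending a page to the plane that contains it gives a map $p\colon\TT\to\TT/M\to\overline\TT$.
\item Each plane is cut into pages by disjoint lines. The \emph{adjacency graph} of the plane, with a vertex for each page and an edge for each line, is a tree.
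\end{enumerate}

\subsection{Axes}
A meridian of a boundary torus lifts to a loop around a line in $\til E$. This loop crosses exactly two pages, the ones on either side of the line. So an elevation of the torus to $\til F$ traces out a bi-infinite path $\ell$ in $\TT$ without backtracking. We call $\ell$ an \emph{axis}.

The stabilizer $P_\ell$ of the elevation is generated by a meridian $m_\ell\in M$, which translates $\ell$ by two edges, and a boundary curve $s_\ell$ of a page, which fixes $\ell$ pointwise. Since $\pi(s_\ell)$ has infinite order, $P_\ell\cong\Z^2$ and $P_\ell\cap M=\langle m_\ell\rangle$.

For a vertex $v$ of $\TT$, define a graph $L_v$. Its vertices are the edges of $\TT$ at $v$. Each elevated torus whose axis passes through $v$ contributes an edge of $L_v$, joining the two edges of that axis at $v$.

\begin{lemma}\label{lem-forest}
The graph $L_v$ is a forest. Two edges of $\TT$ at $v$ lie in the same component of $L_v$ if and only if they have the same image under $p$.
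\end{lemma}

\begin{proof}
Since $M\cap G_v$ is trivial, the chamber of $v$ maps homeomorphically to a chamber of $\til E$. The vertices of $L_v$ thus correspond to the pages in the planes bounding that chamber, and the edges of $L_v$ to the lines in those planes. So $L_v$ is the disjoint union of the adjacency graphs of these planes.
\end{proof}

In particular, distinct elevated tori have distinct axes, and $P_\ell$ is the full stabilizer of $\ell$. The absence of essential annuli says that
\begin{equation}\label{eq-mal}
P_\ell\cap P_{\ell'}=\{1\}\qquad\text{whenever }\ell\ne\ell'.
\end{equation}
Indeed, suppose that $g\ne1$ preserves two elevated tori, and let $\alpha$ be an arc joining them. The arcs $\alpha$ and $g\alpha$, together with a path in each elevated torus, bound a disk in $\til F$. This disk projects to an essential annulus.

\subsection{Fixed segments}
There are finitely many pages in $F$. By Lemma~\ref{lem-local} and Theorem~\ref{thm-facts}(3), we may therefore fix $h$ such that \emph{no nontrivial element of $\Gamma$ preserves more than $h$ pages of $\til E$.}

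\begin{lemma}\label{lem-fix}
Let $J\subset\TT$ be a segment of length greater than $h$ whose pointwise stabilizer $G_J$ is nontrivial. Then $G_J\le P_\ell$ for some axis $\ell$. Moreover $J=J_1J_2J_3$, where $J_2\subset\ell$ (possibly a point) and $J_1,J_3$ have length at most $h$.
\end{lemma}

\begin{proof}
Call an interior vertex of $J$ a \emph{fold} if $p$ identifies the two edges of $J$ at that vertex. A subsegment with no fold in its interior embeds in the tree $\overline\TT$. Its edges then give distinct pages of $\til E$, all preserved by $\pi(G_J)\neq\{1\}$, so its length is at most $h$. In particular $J$ has a fold.

At a fold $v$, Lemma~\ref{lem-forest} shows that $G_J$ fixes two distinct vertices in one component of the forest $L_v$. It therefore fixes an edge of $L_v$. That is, $G_J\le P_\ell$ for an axis $\ell$ through $v$. By \eqref{eq-mal}, $\ell$ is the same for all folds. Take $J_2$ to be the subsegment spanned by the folds.
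\end{proof}

\section{Orbifold filling}\label{sec-fill}

Let $N$ be the normal subgroup of $G$ generated by all the elements $m_\ell^2$, and let
\[
\phi\colon G\longrightarrow\Lambda=G/N
\]
be the quotient map. Thus $\Lambda$ is the orbifold fundamental group of $E$ with cone angle $\pi$ along the drilled curves. Since $N\le M$, the group $N$ acts freely on $\TT$, and $\phi$ is injective on every $G_v$. The aim of this section is to prove the following.

\begin{theorem}\label{thm-fill}
The group $\Lambda$ is hyperbolic, and the subgroups $\phi(G_v)$ and $\phi(G_e)$ are quasiconvex. Under the hypotheses of Theorem~\ref{thm-main}, $\Lambda$ acts properly and cocompactly on a CAT(0) cube complex.
\end{theorem}

\subsection{A square complex}
We first check that the meridians survive in $\Lambda$.

\begin{lemma}\label{lem-order}
For every axis $\ell$, we have $N\cap P_\ell=\langle m_\ell^2\rangle$.
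\end{lemma}

\begin{proof}
Since $M\cap P_\ell=\langle m_\ell\rangle$, it suffices to show that $m_\ell\notin N$. Adjacency graphs are trees, so we can color the pages of $\til E$ black and white in such a way that the two pages along any line have different colors. Counting black edges modulo two defines a homomorphism $M=\pi_1(\TT/M)\to\Z/2$. Every meridian is represented by a loop with one black and one white edge, so it has nontrivial image. The generators of $N$ are squares in $M$, so they have trivial image.
\end{proof}

Each axis thus gives a closed path $\ell/\langle m_\ell^2\rangle\to\TT/N$ of length four. Attach a square to the graph $\TT/N$ along this path, once for each $N$-orbit of axes, and call the result $Y$. The group $\Lambda$ acts cocompactly on $Y$. The stabilizers of vertices, edges and squares are, respectively,
\begin{equation}\label{eq-stab}
\phi(G_v)\cong G_v,\qquad \phi(G_e)\cong G_e,\qquad \phi(P_\ell)\cong\Z\times\Z/2.
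\end{equation}
Here $\phi(s_\ell)$ fixes its square pointwise, and $\phi(m_\ell)$ acts on it by a half-turn.

\begin{lemma}\label{lem-cat}
The square complex $Y$ is CAT(0) and Gromov hyperbolic.
\end{lemma}

\begin{proof}
We have $\pi_1(\TT/N)=N$, and the squares kill the generators $m_\ell^2$. So $Y$ is simply connected. As $N$ acts freely, the link in $Y$ of the image of $v$ is $L_v$, which is a forest. The link condition \cite[Chapter II.5]{BH} therefore holds whatever the angles of the squares. With Euclidean squares, $Y$ is CAT(0). With copies of a fixed regular hyperbolic quadrilateral, it is CAT($-1$). The two metrics are bi-Lipschitz equivalent.
\end{proof}

\begin{lemma}\label{lem-acyl}
There is a uniform bound on the distance between two points of $Y$ fixed by an infinite subgroup of $\Lambda$.
\end{lemma}

\begin{proof}
Such a subgroup preserves the smallest cells containing the two points. In a CAT(0) cube complex, only finitely many geodesic edge paths join the vertices of two given cells. So some $\lambda\ne1$ fixes one such path $c$ pointwise.

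Lift $c$ to a segment $J\subset\TT$, and write $\lambda=\phi(g)$ with $g$ fixing the initial vertex of $J$. Since $\TT\to\TT/N$ is a covering, $g$ fixes all of $J$. If $J$ is longer than $h$, write $J=J_1J_2J_3$ as in Lemma~\ref{lem-fix}. The image of $J_2$ is a geodesic running along the boundary of one square, so it has length at most two. In all cases $c$ has length at most $2h+2$.
\end{proof}

\subsection{Hyperbolicity and cubulation of $\Lambda$}
We use two general theorems on actions with infinite stabilizers. The first is proved in \cite{Mar14} for simple complexes of groups, and the simplicity assumption is removed in \cite{Mar15}.

\begin{theorem}[Martin]\label{thm-martin}
Let a group act without inversions, by simplicial isometries, on a piecewise Euclidean simplicial complex, with quotient a finite simplicial complex. Suppose that
\begin{enumerate}
\item the complex is CAT(0) and Gromov hyperbolic;
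\item the stabilizer of each simplex is hyperbolic, and is quasiconvex in the stabilizers of its faces;
\item there is a uniform bound on the distance between two points fixed by an infinite subgroup.
\end{enumerate}
Then the group is hyperbolic, and stabilizers of simplices are quasiconvex in it.
\end{theorem}

A group is \emph{virtually compact special} if some subgroup of finite index is the fundamental group of a compact special cube complex.

\begin{theorem}[Groves--Manning {\cite[Theorem D]{GM}}]\label{thm-gm}
Let a hyperbolic group act cocompactly on a CAT(0) cube complex. If all cell stabilizers are quasiconvex and virtually compact special, then the group is virtually compact special.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-fill}]
Apply Theorem~\ref{thm-martin} to the second barycentric subdivision of $Y$. Conditions (1) and (3) are Lemmas~\ref{lem-cat} and~\ref{lem-acyl}. The stabilizers of simplices are the groups in \eqref{eq-stab} and the cyclic groups $\langle\phi(s_\ell)\rangle$. So Condition (2) follows from Lemma~\ref{lem-local} and the quasiconvexity of cyclic subgroups of hyperbolic groups. Hence $\Lambda$ is hyperbolic, and the groups in \eqref{eq-stab} are quasiconvex.

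Now assume the hypotheses of Theorem~\ref{thm-main}. Each $G_v$ is a surface group or the group of an undrilled constituent, and the other groups in \eqref{eq-stab} are virtually free. So all of them are virtually compact special, and by Theorem~\ref{thm-gm} so is $\Lambda$. Finally, a hyperbolic group acts properly and cocompactly on a CAT(0) cube complex as soon as a subgroup of finite index does \cite[Lemma 7.14]{Wise}.
\end{proof}

\section{Cubulation}\label{sec-cub}

\subsection{Pulling back a cubulation}
We recall the definition of specialness from \cite{HW}. Two distinct edges issuing from a vertex \emph{osculate} if they do not form the corner of a square. A nonpositively curved cube complex is \emph{special} if
\begin{enumerate}
\item every hyperplane is two-sided and does not cross itself;
\item no two osculating edges, oriented away from their common vertex, cross the same hyperplane in the same direction;
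\item no two osculating edges are dual to hyperplanes that cross each other.
\end{enumerate}

\begin{theorem}\label{thm-cubical}
Let a hyperbolic group $\Lambda$ act properly and cocompactly on a CAT(0) cube complex $X$.
\begin{enumerate}
\item \cite{Hag}, \cite[Theorem 1.1]{SW} If $Q\le\Lambda$ is quasiconvex, then every compact subset of $X$ lies in a $Q$-invariant, $Q$-cocompact convex subcomplex.
\item \cite[Theorem 1.1]{Agol} A subgroup of finite index in $\Lambda$ acts freely on $X$ with special quotient.
\end{enumerate}
\end{theorem}

The next statement makes no reference to bundles.

\begin{prop}\label{prop-pull}
Let a group $G$ act cocompactly and without inversions on a tree $\TT$. Let $\Lambda$ be a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex $X$. Suppose that a homomorphism $\phi\colon G\to\Lambda$ maps every vertex and edge stabilizer isomorphically onto a quasiconvex subgroup. Then $G$ is virtually special cubulable.
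\end{prop}

\begin{proof}
After subdividing $\TT$, we may assume that adjacent vertices lie in different orbits. Let $G$ act on $X$ through $\phi$.

\head{The cube complex.}
Apply Theorem~\ref{thm-cubical}(1) to orbit representatives of edges. This gives a nonempty convex $G_e$-cocompact subcomplex $C_e\subset X$ for each edge $e$, with $C_{ge}=gC_e$. The edges at a vertex $v$ fall into finitely many $G_v$-orbits. So we can choose, again equivariantly, a convex $G_v$-cocompact subcomplex $C_v$ containing $C_e$ for all $e$ at $v$. Put
\[
Z=\bigcup_v\,(C_v\times\{v\})\ \cup\ \bigcup_e\,(C_e\times e)\ \subset\ X\times\TT .
\]
This is a tree of CAT(0) cube complexes glued along convex subcomplexes, so it is CAT(0) in its own path metric. The diagonal action of $G$ has finitely many orbits of cubes. The stabilizer of a cube fixes a vertex of $\TT$, so $\phi$ embeds it in the finite $\Lambda$-stabilizer of a cube of $X$. Thus $G$ acts properly and cocompactly on $Z$.

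\head{The subgroup of finite index.}
Let $e_1,\dots,e_r$ represent the orbits of edges of $\TT$. For each $i$ and each coset $\lambda\phi(G_{e_i})$ in $\Lambda$, attach a \emph{fin} $\lambda C_{e_i}\times[0,1]$ to $X$ along $\lambda C_{e_i}\times\{0\}$. The result $X^+$ is again a CAT(0) cube complex with a proper cocompact action of $\Lambda$. By Theorem~\ref{thm-cubical}(2), a subgroup $\Lambda'$ of finite index acts freely on $X^+$ with special quotient. Put $G'=\phi^{-1}(\Lambda')$. By the above description of cube stabilizers, $G'$ acts freely on $Z$.

\head{Folding onto the fins.}
To the edge $e=ge_i$ assign the fin indexed by $\phi(g)\phi(G_{e_i})$, which is a copy of $C_e\times[0,1]$. Distinct edges at a vertex $v$ receive distinct fins. Indeed, suppose that $e$ and $ge$ both contain $v$ and have the same fin. Then $g\in G_v$, since adjacent vertices lie in different orbits, and $\phi(g)\in\phi(G_e)$. As $\phi$ is injective on $G_v$, we get $g\in G_e$.

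Subdivide $Z$ by cutting each $C_e\times e$ over the midpoint of $e$. Call an edge of $Z$ \emph{horizontal} if it projects to a point of $\TT$, and \emph{vertical} otherwise. Define $f\colon Z\to X^+$ to be the projection to $X$ on each $C_v\times\{v\}$, and to map both halves of $C_e\times e$ isomorphically onto the fin of $e$, with the middle going to $C_e\times\{1\}$. Then $f$ is equivariant and maps cubes isomorphically to cubes.

The map $f$ carries osculating edges to osculating edges in each of the following cases.
\begin{enumerate}
\item Both edges are horizontal. This holds by convexity of $C_v$ and $C_e$.
\item One is a horizontal edge $a$ and the other is vertical, over $e$. Both in $Z$ and in $X^+$, the two edges form a corner exactly when $a\subset C_e$.
\item Both are vertical and issue from $C_v\times\{v\}$. Their images lie in distinct fins.
\end{enumerate}
The only other osculating pairs consist of the two vertical edges at a vertex over the midpoint of some $e$. Call these pairs \emph{exceptional}.

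\head{Specialness.}
The induced map $Z/G'\to X^+/\Lambda'$ sends hyperplanes to hyperplanes and crossings to crossings, and transverse orientations pull back under it. It also preserves all osculations that are not exceptional. Since the target is special, the three conditions for specialness of $Z/G'$ can fail only at an exceptional pair. But the two hyperplanes of $Z/G'$ dual to such a pair are distinct, since $G$ inverts no edge of $\TT$. They do not cross, since no square has two adjacent vertical sides. Hence $Z/G'$ is special.
\end{proof}

\subsection{Cubulating drilled bundles}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\TT$ be the tree of Section~\ref{sec-tree} and $\phi\colon G\to\Lambda$ the filling of Section~\ref{sec-fill}. The map $\phi$ is injective on vertex and edge stabilizers, and Theorem~\ref{thm-fill} supplies the remaining hypotheses of Proposition~\ref{prop-pull}. So $G$ is virtually special cubulable.
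\end{proof}

Since $G$ is torsion-free, it is in fact the fundamental group of the compact nonpositively curved cube complex $Z/G$, which has a special finite cover.

\section{Relative hyperbolicity}\label{sec-rh}

This section uses only Section~\ref{sec-tree} and the combination theorem below. Given a graph of relatively hyperbolic groups, consider the pairs $(c,Q)$, where $c$ is a vertex or an edge of the Bass--Serre tree and $Q$ is a maximal parabolic subgroup of $G_c$. They are the vertices and edges of a forest called the \emph{cone locus}, in which $(e,Q)$ is incident to $(v,Q')$ when $v\in e$ and $Q\le Q'$.

\begin{theorem}[Tomar {\cite[Theorem 1.2]{Tom}}]\label{thm-tomar}
Let $G$ be the fundamental group of a finite graph of relatively hyperbolic groups. Suppose that
\begin{enumerate}
\item each edge group is relatively quasiconvex in the adjacent vertex groups, and meets each of their maximal parabolic subgroups in a subgroup that is finite or of finite index;
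\item the two adjacent vertex groups induce the same peripheral structure on each edge group;
\item the pointwise stabilizer of every sufficiently long segment of the Bass--Serre tree is finite, or is parabolic in the stabilizer of each edge of the segment.
\end{enumerate}
Then $G$ is hyperbolic relative to the stabilizers of the components of the cone locus.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-rh}]
The elements of $P_\ell$ that fix a point of $\TT$ are the powers of $s_\ell$. Let $\TT_\ell$ be the union of the fixed trees of the nontrivial powers. It is a subtree containing $\ell$. By Lemma~\ref{lem-fix} and \eqref{eq-mal}, it lies in the $h$-neighborhood of $\ell$. Any finitely many edges of $\TT_\ell$ at one vertex are fixed by a common nontrivial element, and they give distinct pages of $\til E$. So $\TT_\ell$ has valence at most $h$, and $\TT_\ell/P_\ell$ is finite.

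Fix a vertex or an edge $c$ of $\TT$. It follows that the infinite cyclic groups $G_c\cap P_\ell$, for $c\in\TT_\ell$, fall into finitely many $G_c$-conjugacy classes. They form a malnormal family by \eqref{eq-mal}. So $G_c$ is hyperbolic relative to them \cite[Theorem 7.11]{Bow}.

We check the conditions of Theorem~\ref{thm-tomar}. The edge groups are undistorted in the vertex groups by Lemma~\ref{lem-local}, hence relatively quasiconvex \cite[Theorem 1.5]{Hru}. The maximal parabolic subgroups are cyclic, so Condition (1) holds. From either side, the structure induced on $G_e$ consists of the nontrivial groups $G_e\cap P_\ell$, which gives Condition (2). Condition (3) is Lemma~\ref{lem-fix}. Finally, the components of the cone locus are copies of the trees $\TT_\ell$, one for each axis, and their stabilizers are the groups $P_\ell$.
\end{proof}

\end{document}
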